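\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vh}{\mathbf h}
\newcommand{\vq}{\mathbf q}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf OPTIMAL SLOPES, CUBE TILINGS AND THE ENTROPY\\ OF CONGRUENTIAL GENERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pairs drawn from a linear congruential generator with prime modulus $p$ lie on a modular line $y=nx \bmod p$. Bonelli and Ruffo conjectured that they are most uniform when $n=\lceil p/\sqrt{p-1}\,\rceil$. We show that for their entropy this holds, up to symmetry, for a set of primes of density exactly $1/2$. For almost all primes the optimal slope is the integer nearest to $\sqrt p$, and we find the leading term of its entropy deficit. If the test cell is placed at random, the same slope is the unique optimum up to symmetry for every prime $p\ge5$ and every strictly convex probe, and the optimal value has a closed form. For $k$-tuples, the least entropy deficit of a randomly placed cell has exact order $\|p^{1/k}\|\,p^{-1/k}$.
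\end{abstract}

\section{Introduction}

Let $p$ be a prime and $g$ a primitive root, and take the generator
\begin{equation}
x_{t+1}=gx_t \bmod p .
\end{equation}
Its output has a lattice structure \cite{Mar}. The pairs $(x_t,x_{t+l})$ run through the nonzero points of the modular line of slope $n=g^l$, and they look ordered or chaotic according to the value of $n$ \cite{DeM}. Bonelli and Ruffo \cite{BR} measured their uniformity with a cell entropy and with a geometric index. From numerical evidence they concluded that the two probes are equivalent, and they conjectured that the best slope is
\begin{equation}\label{conj}
n_{opt}=\Big\lceil \frac{p}{\sqrt{p-1}}\Big\rceil .
\end{equation}
(They write ``maxint'', which in their example sends $44.72\dots$ to $45$.) Multipliers near $\sqrt p$ also appear in Greenberger's earlier study of serial correlation \cite{Gre}.

We know of no later work on this conjecture. The closest extremal results concern worst-case quantities: packings of squares in a torus \cite{RS}, the separation of Latin hypercube designs \cite{vD}, the shortest vector of a lattice modulo $N$ \cite{Pau}, and the largest empty box \cite{BH}. The preprints \cite{Shk,Zha} announce a proof of Zaremba's conjecture, which gives slopes whose discrepancy is optimal up to a constant. None of these results determines the slope of largest entropy, and we do not use them.

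Here we determine that slope. The probes are defined in Section 2. In Section 3 we treat a randomly placed cell and prove, for every prime $p\ge5$, that the optimum is the integer nearest to $\sqrt p$. The argument counts gaps as in the three-gap theorem \cite{Sos}.

In Section 4 we treat the fixed grid of \cite{BR}. This is harder, because the lattice can resonate with the grid. We prove that the same slope is optimal for almost all primes, so that (\ref{conj}) is right for half of the primes and wrong for the other half. Section 5 shows that the geometric index selects different slopes.

In Section 6 we find the exact order of the least entropy deficit for $k$-tuples. We use Haj\'os's theorem on cube tilings \cite{Haj} and the standard Fourier criterion for tiling (see \cite{Kol}). Frijio \cite{Fri} has recently studied how close a real lattice of cubes with small overlap must be to a tiling. Our question is the arithmetic one of how small the overlap can be for a given prime. Section 7 summarizes the results and their limits.

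\section{Modular lattices and uniformity probes}

We write $\{x\}$ for the fractional part of $x$, $\|x\|$ for its distance to $\Z$, and $x_\pm=\max(\pm x,0)$. Let $p\ge5$ be prime and $1\le n\le p-1$. The lattice
\[
\Lambda_n=\{(x,y)\in\Z^2:\ y\equiv nx \pmod p\}
\]
has covolume $p$. The \emph{orbit} consists of its $p-1$ points in $(0,p)^2$. As in \cite{BR}, the slopes $\pm n^{\pm1}\bmod p$ are called \emph{similar}. Their lattices differ by reflecting or exchanging the axes.

Put $m=\lfloor\sqrt p\rfloor$ and $D=p-m^2$. Then $1\le D\le 2m$, and $D\neq m$ because $p$ is prime. The integer nearest to $\sqrt p$ is
\[
n_*=m \quad\text{if } D<m,\qquad n_*=m+1\quad\text{if } D>m .
\]
Put also
\[
\mu=\sqrt{p-1},\qquad \delta=p/\mu=\mu+1/\mu .
\]
We have $p<\delta^2<p+2$, and $p+1$ is not a square. Hence $m<\delta<m+1$, and (\ref{conj}) reads $n_{opt}=m+1$.

\emph{Fixed grid.} Divide the plane into the cells $[i\delta,(i+1)\delta)\times[j\delta,(j+1)\delta)$. Cells cut by the boundary of the square are kept as cells. If $N_C$ is the number of orbit points in the cell $C$, the entropy of \cite{BR} is
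\begin{equation}\label{eta}
\eta(n)=-\sum_C\frac{N_C}{p-1}\ln\frac{N_C}{p-1}
=\ln(p-1)-\frac1{p-1}\sum_C N_C\ln N_C .
\end{equation}

\emph{Random cell.} Let $N_n$ be the number of points of $\Lambda_n$ in $z+[0,s)^2$, where $z$ is uniform in $[0,p)^2$. Its mean is $s^2/p$. The analogue of (\ref{eta}), which needs no convention about origin or boundary, is
\[
\bar\eta(n)=-\frac{p^2}{s^2}\,\E\Big[\frac{N_n}{p}\ln\frac{N_n}{p}\Big]
=\ln p-\frac{p}{s^2}\,\E[N_n\ln N_n].
\]

For integers $N\ge0$ we have
\begin{equation}\label{NlnN}
2\ln2\,(N-1)_+\ \le\ N\ln N\ \le\ 2\ln 2\binom N2 .
\end{equation}
We also use three classical theorems.
\begin{itemize}
\item Mahler (see \cite{Cas}): a sequence of lattices with covolume tending to $1$, and with shortest vectors bounded away from $0$, has a convergent subsequence.
\item Minkowski--Haj\'os \cite{Haj}: a lattice of covolume $1$ in $\R^k$ with no nonzero point in $(-1,1)^k$ contains a coordinate unit vector.
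\item Vinogradov \cite{Vin}: the numbers $\sqrt p$ are uniformly distributed modulo $1$.
\end{itemize}

\section{The optimal slope: random cell}

\begin{theorem}\label{T1}
Let $p\ge5$ be prime and $s=m+\vartheta$ with $0<\vartheta<1$. For every convex function $\phi$ and every slope $n$,
\[
\E\,\phi(N_n)\ge\E\,\phi(N_{n_*}).
\]
If $\phi$ is strictly convex, equality holds exactly when $n$ is similar to $n_*$. Moreover $N_{n_*}\le2$, and
\begin{equation}\label{empty}
p\,\Pb(N_{n_*}=0)=
\begin{cases}(1-\vartheta)(D-\vartheta),& D<m,\\ (1-\vartheta)D,& D>m.\end{cases}
\end{equation}
\end{theorem}

The theorem covers both $s=\delta$ and $s=\sqrt p$. In the second case the mean of $N_{n_*}$ is $1$, so the values $0$ and $2$ are equally likely. Since $D=\vartheta(\sqrt p+m)$, we obtain
\begin{equation}\label{exact}
\max_n\bar\eta(n)=\ln p-2\ln2\;\vartheta(1-\vartheta)\,\frac{\sqrt p+n_*-1}{p},
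\qquad \vartheta=\{\sqrt p\}.
\end{equation}

\begin{proof}
The law of $N_n$ depends only on the similarity class of $n$. We first minimize the probability that the cell is empty.

For $i,j\in\{0,1\}$, let $Z_{ij}/p$ be the probability that a random block of $m+i$ consecutive integer columns and $m+j$ consecutive integer rows misses $\Lambda_n$. Then
\[
Z_{ij}=\sum_\ell(\ell-m-j)_+ ,
\]
where $\ell$ runs over the lengths of the gaps between the points $0,n,\dots,(m+i-1)n$ on the circle $\R/p\Z$. In particular $Z_{00}\ge D$, with equality exactly when all $m$ gaps are at least $m$.

The difference $Z_{i0}-Z_{i1}$ counts the gaps longer than $m$. Adding the point $mn$ splits one gap $\ell$ into two gaps $\ell'$ and $\ell''$. Therefore
\[
\chi:=Z_{00}-Z_{01}-Z_{10}+Z_{11}=\one[\ell>m]-\one[\ell'>m]-\one[\ell''>m]\le1 .
\]
A random interval of length $s$ contains $m+1$ integers with probability $\vartheta$, and $m$ integers otherwise. Averaging over the four shapes of block gives
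\begin{equation}\label{euler}
p\,\Pb(N_n=0)=(1-\vartheta)Z_{00}+\vartheta Z_{11}-\vartheta(1-\vartheta)\chi .
\end{equation}

For $n=m$ there are $m-1$ gaps of length $m$ and one of length $m+D$, which splits into $m$ and $D$. For $n=m+1$ there are $m-1$ gaps of length $m+1$ and one of length $D+1$. When $D>m$, the latter splits into $m+1$ and $D-m$. So for $n=n_*$ the triple $(Z_{00},Z_{11},\chi)$ is $(D,0,1)$ if $D<m$, and $(D,0,0)$ if $D>m$. This proves (\ref{empty}). After the splitting, any two adjacent gaps have total length greater than $m$, so $N_{n_*}\le2$.

If $Z_{00}>D$ or $Z_{11}>0$, then (\ref{euler}) is at least $(1-\vartheta)D+\min\{\vartheta^2,(1-\vartheta)^2\}$, which exceeds (\ref{empty}). A minimizing slope therefore has $Z_{00}=D$ and $Z_{11}=0$. Its $m$ original gaps are all at least $m$, and at least $m-1$ of them equal $m$ or $m+1$.

A gap of given length $\ell$ runs from $xn$ to $(x+a)n$, where $an\equiv\ell$ and $0<|a|<m$. These conditions determine $a$, so there are at most $m-|a|$ gaps of this length. If only one of the lengths $m,m+1$ occurs, then $|a|=1$. If both occur, with values $a$ and $a'$, then $|a|+|a'|\le m+1$ and $(a'-a)n\equiv1$. Here $|a'-a|\ge m$, since otherwise there would be a gap of length $1<m$. In both situations $n$ is similar to $m$ or to $m+1$.

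If $D=m\pm1$, these two slopes are similar, because $m(m+1)=p\mp1$. If $D\ge m+2$, the slope $m$ has $Z_{11}>0$. If $D\le m-2$, the slope $m+1$ has a gap shorter than $m$. Hence the minimizers of $\Pb(N_n=0)$ are exactly the slopes similar to $n_*$.

Finally, for convex $\phi$ and integers $N\ge0$,
\[
\phi(N)\ge\phi(1)+\big(\phi(2)-\phi(1)\big)(N-1)+\big(\phi(0)-2\phi(1)+\phi(2)\big)\one[N=0],
\]
with equality for $N\le2$. Take expectations and recall that $\E N_n$ does not depend on $n$.
\end{proof}

\section{The optimal slope: fixed grid}

\begin{theorem}\label{T2}
Let $p\to\infty$ through primes for which $\{\sqrt p\}$ tends to an irrational number $\theta$. Then
\begin{equation}\label{asym}
\max_n\eta(n)=\ln(p-1)-\frac{4\ln2\;\theta(1-\theta)+o(1)}{\sqrt p}.
\end{equation}
Every slope similar to $n_*$ has this expansion, and for large $p$ every maximizer is similar to $n_*$.
\end{theorem}

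\begin{corollary}
For all primes outside a set of relative density $0$, every maximizer of $\eta$ is similar to $n_*$. The slope (\ref{conj}) is similar to a maximizer for a set of primes of relative density exactly $1/2$.
\end{corollary}

\begin{proof}
By Theorem \ref{T2}, the limit points of $\{\sqrt p\}$ along the exceptional primes form a compact set of rationals. Such a set can be covered by finitely many open intervals of arbitrarily small total length, so the first claim follows from Vinogradov's theorem. We have $m+1=n_*$ exactly when $\{\sqrt p\}>1/2$. For large $p$, the slopes $m$ and $m+1$ are similar only if $D=m\pm1$, which forces $\{\sqrt p\}\to1/2$. The second claim follows.
\end{proof}

We turn to the proof of Theorem \ref{T2}. Put
\[
K=\sum_C(N_C-1)_+,\qquad Q=\sum_C\binom{N_C}2,\qquad \alpha=\|\theta\|,
\]
\[
\kappa=2\theta(1-\theta)=\alpha+\alpha(1-2\alpha)<\tfrac12 .
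\]
By (\ref{eta}) and (\ref{NlnN}), it is enough to prove the following.

\begin{proposition}\label{P}
Along the primes of Theorem \ref{T2}, every sequence of slopes has a subsequence on which either
\begin{enumerate}
\item[(i)] $\liminf K/\mu>\kappa$, or
\item[(ii)] $n$ is similar to $n_*$, and both $K/\mu$ and $Q/\mu$ tend to $\kappa$.
\end{enumerate}
For slopes similar to $n_*$, alternative (ii) holds.
\end{proposition}

We pass to subsequences freely, and implied constants may depend on the subsequence. Both $\mu$ and $\delta$ tend to $\theta$ modulo $1$. In particular they are irrational for large $p$, and no orbit point lies on a grid line.

We use the coordinates $(X,Y)=(x,y)/\delta$, in which the cells are unit squares. The orbit is $\Gamma\cap S$, where $\Gamma=\Lambda_n/\delta$ and $S=(0,\mu)^2$. On the orbit, each coordinate takes each of the values $1/\delta,\dots,(p-1)/\delta$ exactly once.

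\subsection{Good lattices are close to tilings}

We write $M^*$ for the dual of a lattice $M$.

\begin{lemma}\label{weyl}
Let $M$ be a sequence of planar lattices with bases of length $o(\mu)$. Then the points $P/\mu$, $P\in M\cap S$, become equidistributed in $S/\mu$. If $\mu\dist(\vq,M^*)\to\infty$, the mean of $e^{2\pi i\vq\cdot P}$ over $M\cap S$ tends to $0$.
\end{lemma}

\begin{proof}
The first claim holds because a fundamental cell has diameter $o(\mu)$. Let $v_1,v_2$ be a reduced basis. The dual basis has lengths $\asymp1/|v_j|$, so after relabelling $\mu\|\vq\cdot v_1\|/|v_1|\to\infty$. The square meets $O(\mu/|v_2|)$ lattice lines parallel to $v_1$. Each contributes a geometric sum of size $O(1/\|\vq\cdot v_1\|)=o(\mu/|v_1|)$. The total number of points is $\asymp\mu^2/(|v_1||v_2|)$.
\end{proof}

\begin{lemma}\label{tile}
If $K=o(p)$, then along a subsequence $\Gamma$ converges to a lattice $\Gamma_0$ in which $(0,1)$ or $(1,0)$ is a primitive vector.
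\end{lemma}

\begin{proof}
For any nonzero $v\in\Gamma$, at most $K+O(\mu)=o(p)$ orbit points $P$ share a cell with $P+v$. If $|v_1|+|v_2|\le1/2$, the uniformity of each coordinate gives at least $(1/2-o(1))p$ such points. So $\Gamma$ has no such vector, and by Mahler's theorem we may assume $\Gamma\to\Gamma_0$.

We may also assume that the distribution of the orbit modulo $\Z^2$ tends to a measure $\nu$, and that for each $\vq\in\Z^2$ the quantity $\mu\dist(\vq,\Gamma^*)$ is bounded or tends to infinity. The $\vq$ of the first kind form a group $R$. By Lemma \ref{weyl}, the Fourier coefficients of $\nu$ vanish outside $R$.

The lattice $\mu\Gamma^*$ has index $p$ in $\Z^2$, and $\vq\in R$ means that it contains a vector $\vh=\mu\vq+O(1)$. Suppose that $\vq,\vq'\in R$ have determinant $\Omega\ne0$. Then $\det(\vh,\vh')$ is a multiple of $p$ and equals $p\Omega+O(\mu)$, so it equals $p\Omega$. Thus
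\[
O(1)=\det(\vh-\mu\vq,\vh'-\mu\vq')=(2\mu^2+1)\Omega-\mu T,\qquad T\in\Z .
\]
This gives $\|2\Omega\mu\|\to0$, which is impossible because $\theta$ is irrational. Hence $R$ is cyclic.

If $R=0$, then $\nu$ is Lebesgue measure. Otherwise $R=\Z\vq$ with $\vq\ne0$, and we may assume $\mu\vq-\vh\to\epsilon$. Irrationality gives $\epsilon\ne0$. On the orbit,
\[
\vq\cdot P\equiv(\mu\vq-\vh)\cdot P/\mu \pmod 1 .
\]
So the limit law of $\vq\cdot P$ is the image of Lebesgue measure on $[0,1]^2$ under $z\mapsto\epsilon\cdot z \bmod 1$. It has a density $\psi$ which is positive on an open interval with endpoint $0$. Comparing Fourier coefficients gives $d\nu=\psi(\vq\cdot z)\,dz$. In either case, $\nu$ has positive density on a half-disc centred at the origin of the torus.

Suppose that $\Gamma_0$ has a nonzero vector $v\in(-1,1)^2$. Near the origin of the torus, the two open rectangles $\{z\in(0,1)^2: z\pm v\in(0,1)^2\}$ contain two opposite quadrants. One of the rectangles therefore has positive $\nu$-measure, which contradicts the first sentence of the proof. The Minkowski--Haj\'os theorem now gives the claim.
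\end{proof}

If $K$ is not $o(p)$, then (i) holds on a subsequence. We therefore assume the conclusion of Lemma \ref{tile}. After exchanging the axes and reflecting $y\mapsto-y$ if necessary, the unscaled lattice has a basis
\[
\ve=(a,b),\quad \vf=(c,t),\qquad bc-at=p,\quad 0<a=o(\mu),\quad b\sim\mu .
\]
The square $S$ is now $(0,\mu)^2$ or $(0,\mu)\times(-\mu,0)$. For a slope similar to $n_*$ we can start directly from $\ve=(1,n_*)$. Put
\begin{equation}\label{bg}
\beta=b-\mu,\quad \gamma=\delta-c,\qquad\text{so that}\qquad
at=\beta\delta-b\gamma=c\beta-\gamma\mu .
\end{equation}
Modulo $1$ we have $\beta\to-\theta$ and $\gamma\to\theta$, so $|\beta|$ and $|\gamma|$ are bounded away from $0$.

Each cell contains $O(1)$ points. The $m^2$ cells that lie wholly in the square therefore contain $p-2(p-m\delta)+O(1)=m^2+O(1)$ points. If $H$ of these cells are empty, it follows that
\begin{equation}\label{holes}
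K\ge H-O(1).
\end{equation}

\begin{lemma}
If $|\beta|/a\to\infty$, then $K/\mu\to\infty$.
\end{lemma}

\begin{proof}
We use unscaled coordinates. Let $\beta<0$. For at least $(|\beta|-O(1))m$ orbit points $P$, the point $P+\ve$ is in the same row of cells as $P$. It is in another column, or outside the square, for only $O(a\mu)$ points. Hence $K\gg|\beta|\mu$.

Let $\beta>0$, and choose $\vf$ with $|t|\le b/2$. Then $\gamma\sim\beta$ by (\ref{bg}). The four points $P$, $P+\ve$, $P+\vf$, $P+\ve+\vf$ have horizontal extent $\delta-(\gamma-a)$, so they lie in one column of the square for $\gg\beta\mu$ choices of $P$. Their vertical extent is less than $2\delta$, so they meet at most three rows, and two of them share a cell. Each cell arises $O(1)$ times. Hence $K\gg\beta\mu$.
\end{proof}

\subsection{Crossings of the grid}

From now on $\beta=O(a)$. Choose $\vf$ with $|\gamma|\le a/2$, and assume
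\[
\beta/a\to B,\qquad \gamma/a\to G .
\]
The lattice is the union of the \emph{chains} $\ell\vf+\Z\ve$, $\ell\in\Z$. In scaled coordinates, chain $\ell$ lies on the line $bX-aY=\ell\mu$. These lines are nearly vertical, and their horizontal spacing is $\mu/b=1+o(1)$.

For integers $i,w$, the line of chain $i-w$ meets the grid line $X=i$ at height
\[
\tau=(\beta i+\mu w)/a .
\]
We call $(i,w)$ a \emph{crossing} if $(i,\tau)\in S$. There are $am$ crossings. They involve $O(a)$ values of $w$, and for each $w$ the values of $i$ form an interval. Only $O(a)$ of the points $(i,\tau)$ are within bounded distance of $\partial S$. This is clear for the vertical sides. Near the horizontal sides there are $O(|\beta|)$ values of $w$, each with $O(a/|\beta|)$ values of $i$.

The first point of chain $i-w$ to the right of the grid line has $x=i\delta+\xi$, where
\begin{equation}\label{xi}
0\le\xi<a,\qquad \xi\equiv-i\gamma-wc\pmod a .
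\end{equation}
Put $u=\xi/a$ and $\omega=\tau+u$. The scaled height of this point is $\omega+o(1)$. For the pair $(i+1,w)$ the corresponding quantity is $\omega'=\tau+\beta/a+\{u-\gamma/a\}$.

Within bounded distance of $(i,\tau)$, the column $i\le X<i+1$ meets only two chains. Chain $i-w$ supplies points at heights $\omega+j+o(1)$ with $j\ge0$. Chain $i+1-w$ supplies points at heights $\omega'-j+o(1)$ with $j\ge1$. Put
\begin{equation}\label{J}
J=\lfloor\omega'\rfloor-\lfloor\omega\rfloor
=\Big\lfloor\omega+\frac{\beta-\gamma}a\Big\rfloor-\lfloor\omega\rfloor-\Big\lfloor u-\frac\gamma a\Big\rfloor .
\end{equation}
Unless $\omega$ or $\omega'$ is within $o(1)$ of an integer, this part of the column has exactly $J_+$ doubly occupied cells and $J_-$ empty cells. Crossings on the same grid line are at least $\mu/a\to\infty$ apart, so different crossings give different cells.

Let $\Pb$ and $\E$ now refer to a limit law of $(\omega,u)$ modulo $1$ over the crossings. For fixed $w$ and integers $q_1,q_2$, the phase $q_1\omega+q_2u$ is linear in $i$ modulo $1$, with step
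\[
\big(q_1\beta-(q_1+q_2)\gamma\big)/a .
\]
The numerator tends to $-(2q_1+q_2)\theta$ modulo $1$. If $2q_1+q_2\ne0$, the step is at distance $\gg1/a$ from $\Z$, and the exponential sum over all crossings is $O(a^2)=o(a\mu)$. The limit law is therefore invariant under all the shifts
\begin{equation}\label{shift}
(\omega,u)\mapsto(\omega+2\lambda,u+\lambda),\qquad\lambda\in\R .
\end{equation}
In particular, $\omega$ and $u$ are each uniform. So the exceptional crossings and the discontinuities of (\ref{J}) are negligible, and $\E J=(B-G)+G=B$. Counting doubly occupied cells, or counting empty cells and using (\ref{holes}), we get
\begin{equation}\label{main}
\liminf\frac K{a\mu}\ge\max(\E J_+,\E J_-)\ge|B| .
\end{equation}

\subsection{Unbounded $a$}

Suppose that $a\to\infty$. If $B\ne0$, then (\ref{main}) gives $K/\mu\to\infty$. If $B=0$ and $G\neq0$, then in the limit $J=\lfloor\{\omega\}-G\rfloor-\lfloor u-G\rfloor$. The shift (\ref{shift}) with $\lambda=1/2$ fixes the first term. Since $|G|\le1/2$, it changes the second term whenever that term is nonzero. Hence $\Pb(J\ne0)>0$, and again $K/\mu\to\infty$.

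Now let $B=G=0$. Then $c\sim\mu$ and $t=o(\mu)$ by (\ref{bg}), so $\Gamma_0=\Z^2$. We examine the rare crossings with $\lfloor u-\gamma/a\rfloor\ne0$. By (\ref{xi}), they are those for which $(\gamma X+wc)/a$ is an integer for some $X\in(i,i+1)$. Put $Y=(\beta X+\mu w)/a=\tau+o(1)$. By (\ref{bg}), these crossings correspond, up to $O(a)$ exceptions at the boundary, to the points in $S$ of the lattice
\[
M=\Big\{(X,Y):\ \frac{aY-\beta X}\mu\in\Z,\ \ \frac{cY-tX}\mu\in\Z\Big\}.
\]
This lattice has covolume $\mu/|\gamma|$. It contains the vector $(a,\beta)/\gamma$, of length $o(\mu)$, and the lattice lines parallel to this vector are at most $\mu/a=o(\mu)$ apart. So Lemma \ref{weyl} applies, and $M\cap S$ has $(1+o(1))|\gamma|\mu$ points.

The limit law of $Y$ modulo $1$ on $M\cap S$ has no atom. Indeed, if $\mu\dist((0,q),M^*)\to\infty$ for every integer $q\ne0$, this law is uniform. Otherwise we may assume that $(0,q\mu)-\vh\to\epsilon$ for some $q\neq0$ and some $\vh\in\mu M^*$. The lattice $\mu M^*$ is generated by $(-\beta,a)$ and $(-t,c)$, so the second coordinate of $\vh$ is an integer, and $\epsilon\ne0$. Then $qY\equiv\epsilon\cdot(X,Y)/\mu+o(1)$ has a continuous limit law.

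At these crossings, $(\omega,\omega')=(Y,Y+1)+o(1)$ if $\gamma>0$, and $(\omega,\omega')=(Y+1,Y)+o(1)$ if $\gamma<0$. Fix $\varepsilon_0>0$ and keep the crossings with $\|Y\|>\varepsilon_0$. The limiting proportion discarded tends to $0$ with $\varepsilon_0$. Each crossing kept gives a doubly occupied cell if $\gamma>0$, and an empty cell if $\gamma<0$. Thus $K\ge(1-o(1))|\gamma|\mu$. This proves (i) unless $|\gamma|\to\alpha$, that is, unless $c=n_*$.

Since $\Gamma_0=\Z^2$, we may repeat the whole analysis with the axes exchanged, starting from $\vf$ instead of $\ve$. Either we arrive at one of the other cases, which do not depend on this one, or we return here with $\delta-b$ in place of $\gamma$. The only possibility left is $b=c=n_*$.

In that situation the two counts give cells of the same kind, all doubly occupied or all empty. The two families are disjoint: points near a cell of the first have $\|Y\|>\varepsilon_0/2$, while points near a cell of the second have $\|Y\|=o(1)$. Therefore $\liminf K/\mu\ge2\alpha>\kappa$, and (i) holds.

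\subsection{Bounded $a$}

We may assume that $a$ is constant and $\beta\to\beta_0$. If $|\beta_0|>1/2$, then (\ref{main}) gives (i). Otherwise $|\beta_0|=\alpha$ and $b=n_*$. Let $\sigma=\pm1$ be the sign of $\beta_0$. Since $\E(\sigma J)_+=\alpha/a+\E(\sigma J)_-$, (\ref{main}) gives
\begin{equation}\label{last}
\liminf K/\mu\ge\alpha+a\,\Pb(\sigma J<0).
\end{equation}
We show that the last term equals $\alpha(1-2\alpha)$ if $a=1$, and is larger if $a\ge2$.

Adding a multiple of $\ve$ to $\vf$ does not change $J$. So we may assume that $d=b-c$ is a constant with $0\le d<a$, and also that $b$ is constant modulo $a$. Put $W=a\omega$ and $U=i/\mu$. From $\beta+\gamma=d+1/\mu$ and (\ref{xi}) we get the exact congruence
\begin{equation}\label{W}
W\equiv2\xi+id+U+w(\mu+c)\pmod a .
\end{equation}
In the limit, (\ref{J}) becomes
\begin{equation}\label{J2}
J=\Big\lfloor\frac{W+2\beta_0-d}a\Big\rfloor-\Big\lfloor\frac Wa\Big\rfloor-\Big\lfloor\frac{\xi+\beta_0-d}a\Big\rfloor .
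\end{equation}

A crossing must have $w+\beta U\in(0,a)$, or $w+\beta U\in(-a,0)$ if the square was reflected. So $w$ takes $a$ values which do not depend on $i$, and one of them is $0$ or $-\sigma$. Since $\gamma$ has an irrational limit, Weyl's criterion shows that for each $w$ the variables $U$, $\xi$ and $i\bmod a$ become independent and uniform.

Let $F$ be the event $\lfloor W+2\beta_0\rfloor=\lfloor W\rfloor$. By (\ref{W}), it depends only on $(\xi,U,w)$. Because $U$ is uniform on $[0,1]$, the probability of $F$ given $\xi$ is $1-2\alpha$.

\emph{The case $0<d<a$.} On $F$, formula (\ref{J2}) reads
\[
J=\one[\xi+\beta_0<d]-\one[W\bmod a<d].
\]
Given $(\xi,U,w)$, the residue of $W$ is uniform on a coset of $\gcd(a,d)\Z$ modulo $a$. So the second indicator equals $1$ with probability $d/a$. If $\sigma=1$, the first indicator is $0$ with probability at least $(a-d)/a$. If $\sigma=-1$, it is $1$ with probability at least $d/a$. For both signs,
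\[
a\,\Pb(\sigma J<0)\ge(1-2\alpha)\frac{d(a-d)}a\ge\frac{1-2\alpha}2>\alpha(1-2\alpha),
\]
and (i) holds.

\emph{The case $d=0$.} Up to a null set, $\sigma J<0$ exactly when both of the following hold:
\begin{itemize}
\item $\xi\equiv-\beta_0\zeta\pmod a$ for some $\zeta\in(0,1)$, which has probability $\alpha/a$;
\item $W+\beta_0$ is at distance more than $\alpha$ from $a\Z$.
\end{itemize}
The event $F$ says that $W+\beta_0$ is at distance more than $\alpha$ from $\Z$. Hence $a\Pb(\sigma J<0)\ge\alpha(1-2\alpha)$, with equality if $a=1$.

Let $a\ge2$. Since $\mu+c=2b-\beta$, under the first condition (\ref{W}) gives
\[
W+\beta_0\equiv\beta_0(1-2\zeta-w)+U+2bw\pmod a .
\]
Take the admissible $w\in\{0,-\sigma\}$. Then $|1-2\zeta-w|<1$ on an interval of values of $\zeta$. For such $\zeta$, the right side is within $\alpha$ of $2bw$ when $U$ is near $0$, and within $\alpha$ of $2bw+1$ when $U$ is near $1$. One of these two integers is not divisible by $a$. So with positive probability $\sigma J<0$ although $F$ fails. The inequality is therefore strict, and (i) holds.

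\emph{The optimal case.} We are left with $a=1$ and $b=n_*$, so that $n$ is similar to $n_*$. By (\ref{last}), $K\ge(\kappa-o(1))\mu$. As $K\le Q$, it remains to bound $Q$ from above.

Two points of one chain can share a cell only if $b<\delta$, that is, if $\sigma=-1$ and $b=m$. Their row of cells must then contain $m+1$ integer values of $y$. There are $(\alpha+o(1))\mu$ such rows, and each gives at most one pair.

Two points of different chains in one cell have horizontal distance $1+O(1/\mu)$. The left point is then within $O(1/\mu)$ of the left side of the cell, hence within bounded distance of the place where its chain crosses that grid line. So there are $(\E J_++o(1))\mu$ such pairs. Here $|J|\le1$, so $\E J_+=\kappa$ if $\sigma=1$, and $\E J_+=\kappa-\alpha$ if $\sigma=-1$.

For both signs $Q\le(\kappa+o(1))\mu$, which is (ii). This completes the proof of Proposition \ref{P} and of Theorem \ref{T2}. \qed

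\section{The geometric index}

The second probe of \cite{BR} is the ratio $r(n)\ge1$ of the sides of an elementary cell of $\Lambda_n$. We take these sides to be the two Euclidean successive minima.

\begin{proposition}
As $p\to\infty$, both $r(m)$ and $r(m+1)$ equal $\sqrt{1+\|2\sqrt p\|^2}+o(1)$. On the other hand, the slope
\[
n_1=m+1+j,\qquad j=\Big\lceil\sqrt{(m+1)^2-p}\,\Big\rceil ,
\]
has $r(n_1)=1+O(p^{-1/4})$.
\end{proposition}

\begin{proof}
Let $n=\sqrt p+\beta$ with $|\beta|<1$. The basis $(1,n)$, $(n,n^2-p)$ of $\Lambda_n$, divided by $\sqrt p$, equals $(0,1)$, $(1,2\beta)$ up to $o(1)$. The lattice with the latter basis has minima $1$ and $\sqrt{1+\|2\beta\|^2}$, and $\|2\beta\|=\|2\sqrt p\|$.

For $n_1$ use the basis $(1,m+1+j)$, $(m+1-j,(m+1)^2-j^2-p)$. Since $j=O(p^{1/4})$ and $|(m+1)^2-p-j^2|\le2j$, these vectors are within $O(p^{1/4})$ of $(0,\sqrt p)$ and $(\sqrt p,0)$.
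\end{proof}

By Vinogradov's theorem, for almost all primes neither $m$ nor $m+1$ minimizes $r$. So for almost all primes (\ref{conj}) fails for the geometric index, and the two probes have no optimal slope in common.

\section{Generation of $k$-tuples}

Let $k\ge2$ and $\rho=p^{1/k}$. For $\vg\in\Z^k$ with $\vg\not\equiv0\pmod p$, put $L=\Z^k+\Z\vg/p$. The $k$-tuples of a generator, with any choice of lags, lie on such a lattice. Successive $k$-tuples with multiplier $n$ correspond to $\vg=(1,n,\dots,n^{k-1})$.

Let $N$ be the number of points of $L$ in a randomly translated cube $[0,1/\rho)^k$. Then $\E N=1$, and the entropy is $\ln p-\Delta(\vg)$, where $\Delta(\vg)=\E[N\ln N]$.

\begin{theorem}\label{T3}
For each $k\ge2$ there are constants $c_k,C_k>0$ such that, for every prime $p$ and every $\vg$,
\[
\Delta(\vg)\ge c_k\frac{\|\rho\|}\rho,\qquad\text{while}\qquad
\Delta(1,n,\dots,n^{k-1})\le C_k\frac{\|\rho\|}\rho
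\]
when $n$ is the integer nearest to $\rho$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} By (\ref{NlnN}), $\Delta\ge\ln2\;\E|N-1|$. The lattice $M=(\rho L)^*$ has covolume $1$ and lies in $\rho^{-1}\Z^k$. View $N$ as a function of the position of the cube. Its Fourier coefficient at $\xi\in M$ has modulus
\[
\Phi(\xi)=\prod_{j=1}^k\Big|\frac{\sin\pi\xi_j}{\pi\xi_j}\Big| .
\]
Hence $\E|N-1|\ge\Phi(\xi)$ for every nonzero $\xi\in M$.

There is an $\varepsilon_k>0$ such that any lattice of covolume $1$ with $\Phi<\varepsilon_k$ on all its nonzero vectors has a vector within distance $1/2$ of a coordinate unit vector. Otherwise, take a sequence of counterexamples on which the supremum of $\Phi$ over nonzero vectors tends to $0$. They have no short vectors, so a subsequence converges. In the limit $\Phi$ vanishes on every nonzero vector, so no nonzero vector lies in $(-1,1)^k$. By the Minkowski--Haj\'os theorem the limit contains a coordinate unit vector, a contradiction.

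So either $\E|N-1|\ge\varepsilon_k$, or some $\xi\in M$ is within $1/2$ of the $i$-th unit vector for some $i$. In the second case $\Phi(\xi)\gg_k|\xi_i-1|\ge\|\rho\|/\rho$, because $\rho\xi_i$ is an integer.

\emph{Upper bound.} We may assume that $p$ is large. By (\ref{NlnN}),
\begin{equation}\label{pairs}
\Delta\le\ln2\;\E[N(N-1)]=\ln2\sum_{0\ne v\in L}\ \prod_{j=1}^k(1-\rho|v_j|)_+ .
\end{equation}
Every $v\in L$ has $v_1=x/p$ with $x\in\Z$, and $t_j=nv_j-v_{j+1}\in\Z$ for $j<k$. If all $|v_j|\le2/n$, there are $O_k(1)$ choices of the $t_j$, and each choice confines $v_1$ to an interval of length $4n^{-k}$. So there are $O_k(1)$ such vectors. Replacing $\rho$ by $n$ in (\ref{pairs}) therefore costs $O_k(\|\rho\|/\rho)$. It now suffices to prove
\begin{equation}\label{term}
\prod_{j=1}^k(1-d_j)\le\frac{|p-n^k|}{n^k}
\qquad\text{whenever } v\ne0\text{ and all } d_j:=n|v_j|<1 ,
\end{equation}
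since the right side is $O_k(\|\rho\|/\rho)$.

Here $t_j\in\{0,\pm1\}$. If $t_j=0$ then $d_j=d_{j+1}/n$, and otherwise $1-d_j=d_{j+1}/n$. In both cases $d_j(1-d_j)\le d_{j+1}/n$. By induction,
\begin{equation}\label{tel}
d_1\prod_{l<j}(1-d_l)\le n^{1-j}d_j\le n^{1-j}\qquad(1\le j\le k).
\end{equation}
Since $0<|x|<p/n<n^k$, there is a largest $j\le k$ for which $n^{j-1}x/n^k$ is not an integer. This number is a multiple of $1/n$, so its distance to $\Z$ is at least $1/n$. Comparing it with $v_j\equiv n^{j-1}x/p \pmod 1$ gives
\[
1-d_j\le n^{j-1}d_1\,\frac{|p-n^k|}{n^k}.
\]
Together with (\ref{tel}), this proves (\ref{term}).
\end{proof}

\section{Conclusions}

We have settled the conjecture of \cite{BR}. It locates the slope of largest entropy to within one unit, but the rounding must be changed. Up to similarity, the correct rule is
\[
n_{opt}=\big\lfloor\sqrt p+\tfrac12\big\rfloor .
\]
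For a random cell this rule holds for every prime $p\ge5$ and every convex probe, and the optimal entropy is (\ref{exact}). For the fixed grid it holds for almost all primes, and the optimal entropy is (\ref{asym}). The geometric index is not an equivalent probe.

Two questions remain open. Theorem \ref{T2} does not cover sequences of primes on which $\{\sqrt p\}$ has a rational limit, nor does it rank the slopes within the optimal similarity class. For $k\ge3$, Theorem \ref{T3} determines the least deficit only up to a constant factor.

Finally, the entropy tests cells of a single size and shape. For large $p$, the slope $n_*$ leaves the box $\sqrt p/4\le x\le\sqrt p/2$, $0\le y\le p/5$ empty, so its pairs have discrepancy $\gg p^{-1/2}$. Maximal cell entropy should therefore not be the only criterion in the choice of a multiplier.

\begin{thebibliography}{99}

\bibitem{Mar} G. Marsaglia, {\it Proc. Natl. Acad. Sci. USA} {\bf 61}, 25 (1968).

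\bibitem{DeM} A. De Matteis, {\it Order out of chaos in arithmetic}, in G. Maino, L. Fronzoni and M. Pettini (eds.), Dynamical Symmetries and Chaotic Behaviour in Physical Systems, World Scientific (1989).

\bibitem{BR} A. Bonelli and S. Ruffo, {\it Modular transformations, order-chaos transitions and pseudo-random number generation}, Int. J. Mod. Phys. C {\bf 9} (1998), arXiv:chao-dyn/9808008.

\bibitem{Gre} M. Greenberger, {\it Math. Comp.} {\bf 15}, 383 (1961).

\bibitem{RS} A. V. Reztsov and I. H. Sloan, {\it Proc. Amer. Math. Soc.} {\bf 125}, 17 (1997).

\bibitem{vD} E. R. van Dam, B. Husslage, D. den Hertog and H. Melissen, {\it Oper. Res.} {\bf 55}, 158 (2007).

\bibitem{Pau} F. Pausinger, {\it Elem. Math.} {\bf 72}, 111 (2017).

\bibitem{BH} S. Breneis and A. Hinrichs, {\it Fibonacci lattices have minimal dispersion on the two-dimensional torus}, arXiv:1905.03856.

\bibitem{Shk} I. D. Shkredov, {\it On some results of Korobov and Larcher and Zaremba's conjecture}, arXiv:2603.14116.

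\bibitem{Zha} X. Zhang, {\it Expansion in $SL_2(\Z/q\Z)$ and Zaremba's conjecture}, arXiv:2605.02518.

\bibitem{Sos} V. T. S\'os, {\it Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} {\bf 1}, 127 (1958).

\bibitem{Haj} G. Haj\'os, {\it Math. Z.} {\bf 47}, 427 (1942).

\bibitem{Kol} M. N. Kolountzakis, {\it Electron. J. Combin.} {\bf 5}, R14 (1998).

\bibitem{Fri} D. Frijio, {\it Quantitative Haj\'os theory and sharp stability of lattice cube tilings}, arXiv:2611.38251.

\bibitem{Cas} J. W. S. Cassels, {\it An Introduction to the Geometry of Numbers}, Springer (1959).

\bibitem{Vin} I. M. Vinogradov, {\it Mat. Sbornik} {\bf 7(49)}, 365 (1940).

\end{thebibliography}

\end{document}
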